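# The number of commutation classes of a permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant factor, the logarithm of the number of commutation classes of reduced expressions of every permutation $w$. The answer is an explicit sum over the 321-patterns of $w$, and it is exact when $w$ is freely braided. For an arbitrary simply laced Coxeter group, we prove an upper bound, independent of the rank, in terms of the largest number of disjoint contractible inversion triples.

## 1. Introduction

By the theorem of Matsumoto and Tits, the reduced expressions for an element $w$ of a Coxeter group are connected by braid relations. It is an old problem to count the set $\mathcal C(w)$ of their classes under the short relations alone. For a permutation, this means counting the rhombic tilings of its Elnitsky polygon [4].

In the simply laced case, Fan and Stembridge [5] showed that $|\mathcal C(w)|=1$ exactly when $w$ has no inversion triple. Green and Losonczy [8, 9] proved that $|\mathcal C(w)|\le 2^{N(w)}$, where $N(w)$ counts contractible inversion triples, with equality exactly when these triples are disjoint, that is, when $w$ is freely braided. Tenner [15] counted the classes of a permutation all of whose 321-patterns share their outer entries. For permutations, $|\mathcal C(w)|$ is at most exponential in $\ell(w)$ [12, 13]. For the longest permutation, $\log|\mathcal C(w)|$ has order $n^2$ [10], and much work has gone into the constant [2, 3, 7]. Both general upper bounds can be far too large: $N(w)$ has order $n^3$ for the longest permutation, while long permutations can have a single class.

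In this paper, we find the order of magnitude of $\log|\mathcal C(w)|$ for every permutation. Give each inversion triple $T$ the weight $\omega(T)=1/t$, where $t$ is the largest number of triples through one root of $T$. The *load* of a root is the total weight of the triples containing it, and $\lambda(T)$ is the median of the three loads in $T$. Our main result (Theorem 6.3.1) is that there are absolute constants $c_1,c_2>0$ such that, for all $n$ and all $w\in\mathcal S_n$,
$$
c_1\Psi(w)\le\log|\mathcal C(w)|\le c_2\Psi(w),\qquad\text{where}\quad \Psi(w)=\sum_T\omega(T)\log\frac{2}{\lambda(T)} .
$$
For freely braided $w$, we have $e^{\Psi(w)}=2^{N(w)}$. The theorem also shows that free braiding, suitably generalized, accounts for a fixed proportion of $\log|\mathcal C(w)|$ for every permutation. In particular, the number of classes is exponential in the length if and only if there are linearly many disjoint inversion triples. We know of no earlier two-sided estimate valid for all permutations. Our constants are poor, and do not improve those known for the longest element.

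In §3, we prove an upper bound for all simply laced groups. The rest of the paper concerns type $A$. In §4, we bound $|\mathcal C(w)|$ using weightings of the roots that we call covers. In §5, we construct a cheap cover, and in §6 we construct enough commutation classes to match it.

The argument in §4 combines Knuth's method of reinserting a line [7, 10] with the random order entropy method of Radhakrishnan [14]. Lemma 4.2.2 is a relative of the zone theorem, which Dallant [3] applied to the longest permutation.

## 2. Preliminaries

### 2.1 Basic terminology and notation

Let $(W,S)$ be a simply laced Coxeter system of finite rank, and let $w\in W$. We use the terminology of [8]. A reduced expression for $w$ orders the inversion set $\Phi(w)$ into a *root sequence*. The root sequences in a commutation class $C$ are the linear extensions of a partial order $\le_C$, generated by the order in which nonorthogonal roots appear [8, §3.1].

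An *inversion triple* is a subset $\{\alpha,\alpha+\beta,\beta\}$ of $\Phi(w)$. It is *contractible* if it is consecutive in some root sequence. From now on, "triple" means contractible inversion triple. In type $A$, every inversion triple is contractible [8, Proposition 5.1.1]. Distinct triples share at most one root.

Let $t(\alpha)$ be the number of triples containing $\alpha$. Let $\nu(w)$ be the largest number of disjoint triples, and $\tau(w)$ the smallest number of roots meeting every triple.

Logarithms are natural. We write $f\lesssim g$ or $f=O(g)$ if $f$ is at most an absolute constant times $g$, and $f\asymp g$ if $f\lesssim g\lesssim f$. A subscript indicates dependence on a parameter.

### 2.2 Books and covers

**Definition 2.2.1.** For a triple $T$ and a root $\alpha$, put
$$\omega(T)=1/\max_{\alpha\in T}t(\alpha),\qquad \lambda(\alpha)=\sum_{T\ni\alpha}\omega(T).$$
Thus $\lambda(\alpha)\le1$. Let $\lambda(T)$ be the median of $\lambda$ on $T$, and let $\Psi(w)=\sum_T\omega(T)\log(2/\lambda(T))$.

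**Example 2.2.2.** Suppose that the 1-line notation for $w$ consists of three increasing blocks, arranged in decreasing order, whose sizes are $a\le b\le c$ in some order. Then $\omega(T)=1/c$ and $\lambda(T)=b/c$, so $\Psi(w)=ab\log(2c/b)$. Here $\mathcal C(w)$ corresponds to the plane partitions in an $a\times b\times c$ box. For the longest element of $\mathcal S_n$, with $n\geq 3$, we get $\Psi(w)=\frac16n(n-1)\log2$.

**Definition 2.2.3.** A *book* is a set of $m\ge1$ triples with a common root, its *spine*. Its *value* is $\log(1+m)$. Books are *disjoint* if they have no root in common. Let $B(w)$ be the largest total value of a family of disjoint books.

**Definition 2.2.4.** A function $\phi:\Phi(w)\to\mathbb R_{\ge0}$ *covers* a triple if the triple contains distinct roots $\alpha,\beta$ with $\phi(\alpha)\phi(\beta)\ge1$. Its *cost* is $\|\phi\|=\sum_\alpha\log(1+\phi(\alpha))$. Let $\kappa(w)$ be the infimum of the costs of functions covering every triple.

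A sum of functions covers every triple covered by a summand, and cost is subadditive.

**Proposition 2.2.5.** *Each of $\tau(w)$, $\Psi(w)$ and $B(w)$ is $O(\kappa(w))$.*

*Proof.* Let $\phi$ cover every triple. The roots with $\phi\ge1$ meet every triple, which proves the first assertion.

Let $\omega$ be any nonnegative weighting of the triples whose loads $\lambda$ are at most 1, and put $\bar\phi=\min(1,\phi)$. In each triple $T$ of positive weight, choose distinct $\alpha,\beta$ with $\phi(\alpha)\bar\phi(\beta)\ge1$. Since $\lambda(T)\ge\lambda(\alpha)\lambda(\beta)$, we have
$$\log\frac2{\lambda(T)}\le\log\frac{2\phi(\alpha)}{\lambda(\alpha)}+\frac{\bar\phi(\beta)}{\lambda(\beta)} .$$
Multiply by $\omega(T)$ and sum. A root contributes at most $1+\log2\phi(\alpha)$ in the role of $\alpha$, where $\phi(\alpha)\geq1$, and at most $\bar\phi(\beta)$ in the role of $\beta$. The sum is therefore $O(\|\phi\|)$.

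This bounds $\Psi(w)$. To bound $B(w)$, give weight $1/m$ to each triple of a book of size $m$. That book then contributes $\log2m\ge\log(1+m)$. ∎

## 3. Disjoint triples

In this section, $(W,S)$ has arbitrary simply laced type.

### 3.1 A bound independent of the rank

Suppose that an initial segment of a root sequence for $w$ has been chosen, with inversion set $\Phi(v)$. Call a remaining root $\alpha$ *available* if $v\alpha$ is simple. The available roots correspond to the right descents of $wv^{-1}$. These generate a finite parabolic subgroup, and $wv^{-1}$ has a reduced expression ending with its longest element [1]. We use two consequences.

First, an available root is nonorthogonal to at most three other available roots. Second, if $\alpha$ and $\beta$ are available and nonorthogonal, then $\{\alpha,\alpha+\beta,\beta\}$ is a triple, and appending $\beta$ makes $\alpha+\beta$ available.

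**Theorem 3.1.1.** *Let $L\le\ell(w)$ be the number of roots lying in triples, and suppose that $\nu=\nu(w)>0$. Then*
$$|\mathcal C(w)|\le\binom{4L}{L}\qquad\text{and}\qquad|\mathcal C(w)|\le(4L/\nu)^{15\nu}.$$

*Proof.* Fix a total order on $\Phi(w)$. Given a class $C$, we build a root sequence in $C$, keeping some available roots *suspended*. Take the first available root $\alpha$ that is not suspended, and ask whether it is $\le_C$-minimal among the remaining roots. If not, suspend it. If so, append it, and release the suspended roots that are not orthogonal to it.

A suspended root stays available and nonminimal until it is released. Hence the procedure continues until the sequence is complete. Let $n_\alpha$ be the number of negative answers for $\alpha$. These numbers determine all the answers, and hence $C$.

Each negative answer for $\alpha$ is followed by its release by some root $\beta$, and $\{\alpha,\alpha+\beta,\beta\}$ is then a triple. Each $\beta$ releases at most three roots. So $(n_\alpha)$ is supported on $L$ roots and has sum at most $3L$, which gives the first bound.

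Let $H$ be the union of $\nu$ disjoint triples. It has $h=3\nu\le L$ elements and meets every triple. If $\alpha\notin H$ is released by $\beta$, then $\beta\in H$ or $\alpha+\beta\in H$. A given root arises as $\alpha+\beta$ in at most one release. Indeed, once it is available, it cannot be a sum of two remaining roots, because a simple root is not a sum of two positive roots. Thus $\sum_{\alpha\notin H}n_\alpha\le4h$, and
$$|\mathcal C(w)|\le\binom{L+4h}{4h}\binom{3L+h}{h}\le(4eL/h)^{5h}\le(4L/\nu)^{15\nu}.\qquad∎$$

## 4. Type A: an upper bound

For the rest of the paper, $w\in\mathcal S_n$.

### 4.1 Arrangements

For each $v\in\{1,\dots,n\}$, draw an arc, called *line* $v$, from the $v$th point on the top of a rectangle to the $w(v)$th point on the bottom. These lines form an *arrangement* if any two meet at most once, transversally, and no three are concurrent. We identify arrangements in which each line has its crossings in the same order. Every arrangement can be drawn as the wiring diagram of a reduced expression, and this identifies arrangements with $\mathcal C(w)$. This is the planar dual of Elnitsky's bijection [4]; see also [6, Chapter 6].

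For $u<v$, write $u\prec v$ if $w(u)>w(v)$, and $u\lhd v$ otherwise. In the first case the lines cross, and we call the root $\varepsilon_u-\varepsilon_v$ the *edge* $uv$. In the second case they are *parallel*. Both relations are transitive.

The *degree* $d(v)$ is the number of lines crossing $v$. A *page* of $uv$ is a line crossing both $u$ and $v$, so $uv$ has $t(uv)$ pages. Triples correspond to chains $i\prec j\prec l$. We call $j$ the *middle line* and $il$ the *long edge*.

The following fact will be used often. If $a\lhd b\lhd c$, then a line crossing both $a$ and $c$ crosses $b$. Moreover, a line $y$ crossing $b$ but neither $a$ nor $c$ satisfies $a\lhd y\lhd c$.

### 4.2 Reinserting a line

Fix an arrangement $X$. Call an ordered triple $(y,u,u')$ of pairwise crossing lines *exposed* if, starting from one end of $y$, we meet $u$ before $u'$, and we arrive at $u$ through a face of $X-y$ that has a side on $u'$.

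**Lemma 4.2.1.** *Given $u$ and $u'$, there are at most four exposed triples $(y,u,u')$.*

*Proof.* The part of $y$ traversed before $u$ lies in one of the four sectors determined by $u$ and $u'$. Suppose that $y$ and $y'$ use the same sector, and that $y'$ meets $u$ nearer to the apex $u\cap u'$. Within the sector, $y'$ separates the point $y\cap u$ from $u'$. So no face of $X-y$ in that sector touches both, a contradiction. ∎

Orient each line downwards. A *step* of $v$ is a passage of $v$ through a face $F$ of $X-v$, ending at a crossing. Its *exits* are the lines bounding $F$ that $v$ has yet to cross. One of them is the *actual* exit.

Any two exits cross, since both bound $F$ and both separate $F$ from the lower end of $v$. If $u$ is the actual exit and $u'$ is another, then $(v,u,u')$ is exposed.

**Lemma 4.2.2.** *If a set $H$ of edges meets every triple, then $\sum\max(r-3,0)\lesssim|H|$, where the sum is over all steps and $r$ is the number of exits.*

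*Proof.* Let $u,u'$ be exits of a step of $v$. The face $F$ lies in one of their sectors, and $v$ ends in the opposite one. Consider a side of $F$ between those on $u$ and $u'$, on the part of the boundary facing the apex. Its line must cross both $u$ and $u'$, cutting off the apex. So that line is also an exit. Hence the exits are consecutive sides of $F$, and each cuts off the apex of any two exits on either side of it.

Let $y_{-1}=v$, let $y_0$ be the actual exit, and let $y_1,\dots,y_p$ be the exits following it in one direction. These are consecutive sides of a face of $X$. By the previous paragraph, $(y_{a-1},y_a,y_b)$ is exposed whenever $0\le a<b\le p$.

For $1\le a\le p/2$, the triple on $y_0,y_a,y_{2a}$ has an edge in $H$. This gives an exposed triple whose last two lines form an edge of $H$. From that exposed triple, we recover the face, then the progression $y_0,y_a,y_{2a}$, and then the step, with boundedly many choices. By Lemma 4.2.1, $\sum\lfloor p/2\rfloor\lesssim|H|$. The two values of $p$ at a step add up to $r-1$, and the lemma follows. ∎

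**Theorem 4.2.3.** *We have $\log|\mathcal C(w)|\lesssim\kappa(w)$.*

*Proof.* Let $\phi$ cover every triple. Given $X-v$, choose a route for $v$ at random, one step at a time. If there is one exit, take it. If there are $r\ge2$, let $u^*$ and $u^{**}$ be the exits with the smallest and second smallest values of $\phi(vu)$, breaking ties by index. Put $\theta=1/(2+\phi(vu^{**}))$. Take $u^*$ with probability $1-\theta$, and each other exit with probability $\theta/(r-1)$. Let $p_v(X)$ be the probability of obtaining the route in $X$.

We estimate the contribution of a step to $-\log p_v(X)$. Suppose that the actual exit is $u^*$. As $\phi$ covers the triple on $v,u^*,u^{**}$, we have
$$\phi(vu^{**})\max\{\phi(vu^*),\phi(u^*u^{**})\}\ge1.$$
So the contribution is at most
$$2\theta\lesssim\log(1+\phi(vu^*))+\log(1+\phi(u^*u^{**})).$$
Suppose instead that the actual exit is $u\ne u^*$. The triple on $v,u,u^*$ shows that $\phi(vu)\ge1$ or $\phi(uu^*)\ge1$. So the contribution is at most
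$$\log(2+\phi(vu))+\log(r-1)\lesssim\log(1+\phi(vu))+\log(1+\phi(uu^*))+\max(r-3,0).$$
By Lemma 4.2.1, each edge occurs boundedly often in these estimates. Lemma 4.2.2, applied to the edges with $\phi\ge1$, now gives
$$\sum_v-\log p_v(X)\lesssim\|\phi\|.$$
This also holds for the subarrangement on any set $U$ of lines, with $\phi$ replaced by its restriction $\phi|_U$.

Let $X$ be uniformly random, and write $\mathsf H$ for entropy. Conditional entropy is at most the expected value of $-\log p$ for any conditional probability rule $p$. Hence
$$\sum_{v\in U}\mathsf H\big(X|_U\;\big|\;X|_{U-v}\big)\lesssim\big\|\phi|_U\big\|.$$
Reveal the lines in a uniformly random order. A random set of $m$ lines contains a given edge with probability $m(m-1)/(n(n-1))$, and each of its members is equally likely to come last. By the chain rule,
$$\log|\mathcal C(w)|=\mathsf H(X)\lesssim\sum_{m=2}^n\frac1m\cdot\frac{m(m-1)}{n(n-1)}\|\phi\|=\tfrac12\|\phi\|.\qquad∎$$

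## 5. Type A: constructing a cover

### 5.1 Lines of small degree

**Lemma 5.1.1.**

(a) *If $i\prec j\prec l$, then $t(ij),t(jl)\le d(j)\le t(ij)+t(jl)$.*

(b) *If $j$ and $j'$ cross, then $|j-j'|\le d(j)+d(j')$. If each of $j,j'$ is an endpoint or a page of an edge $e$, then $|j-j'|\le d(j)+d(j')+t(e)$.*

(c) *Let $J$ be a set of lines of degree at most $\delta$, contained in an interval of $r$ integers. At most $r+2\delta$ lines belong to $J$ or cross a member of $J$.*

*Proof.* For (a), each line $z\succ j$ is a page of $ij$, and each line $z\prec j$ is a page of $jl$.

For (b), suppose that $j<y<j'$ and that $y$ crosses neither $j$ nor $j'$. Then $j\lhd y\lhd j'$. This is impossible if $j$ and $j'$ cross. Otherwise, $j$ and $j'$ are both pages of $e$, and so is $y$.

For (c), a line to the left of the interval that crosses a member of $J$ crosses the member minimizing $w$. The other side is symmetric. ∎

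Given $\delta>0$, call a line *narrow* if its degree is at most $\delta$. Call it *free* if it is not narrow and crosses no narrow line. Partition the free lines into *gaps*, two lines being in the same gap if no narrow line lies between them. The *border* of a gap consists of the lines outside it that cross one of its members. When $\delta$ increases, each new gap is contained in an old one.

**Lemma 5.1.2.**

(a) *The border of a gap has at most $4\delta$ lines.*

(b) *Let $P$ be a single line or a crossing pair, with no narrow member, and suppose that exactly $t$ lines cross every member of $P$. Among those of these $t$ lines that have degree greater than $t+2\delta$, all but at most $12\delta$ are free and lie in the union of two gaps.*

*Proof.* Fix a line $v$. Among the narrow lines $j\lhd v$, choose one maximizing $j$ and one maximizing $w(j)$. Suppose that $y$ crosses both $v$ and a narrow line $j\lhd v$. Then $y$ crosses the first chosen line if $y<j$, and the second if $y>j$. Arguing likewise on the right, we find at most four narrow lines such that every line crossing both $v$ and a narrow line parallel to $v$ crosses one of the four.

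For free $v$, these four lines depend only on its gap. A free line crossing $v$ lies in the same gap, so (a) follows.

For (b), let $J$ be the set of narrow lines crossing every member of $P$. Discard the lines that cross a narrow line parallel to a member of $P$. There are at most $8\delta$ of these among the $t$ lines. Discard also the at most $4\delta$ lines crossing the members of $J$ that maximize or minimize $j$ or $w(j)$.

Let $z$ be a remaining line with $d(z)>t+2\delta$. We cannot have $j\lhd z\lhd j'$ with $j,j'\in J$. For then each line crossing $z$ would cross $j$, or $j'$, or every member of $P$. As $z$ is parallel to the extreme members of $J$, it is therefore parallel to all of $J$, and lies on one side of $J$. Hence $z$ is free. A narrow line between two such lines would belong to $J$, so those on the same side of $J$ lie in one gap. ∎

### 5.2 Dominant edges

Let $A\ge100$ be a constant to be chosen in Theorem 5.3.2, and put $K=A^2$.

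**Definition 5.2.1.** An edge $e$ has *scale* $k$, a power of 2, if $k\le t(e)<2k$. A triple containing $e$ is *light for* $e$ if each of its edges lies in at most $Kt(e)$ triples. We then also call the corresponding page light. We call $e$ *dominant* if $t(e)>0$ and at least $t(e)/8$ of its pages are light.

For each dominant edge $e$, choose the middle line $p(e)$ of one of its light triples. For a dyadic interval $Q$ of $k$ integers, let $G_Q$ be the set of dominant edges $e$ of scale $k$ with $p(e)\in Q$. If $G_Q\ne\emptyset$, we call $Q$ a *cell* of scale $k$. For a graph $H$, put
$$E_k(H)=\sum_{uv\in H}\log\Big(2+\frac{k}{\deg_Hu+\deg_Hv}\Big),\qquad E(w)=\sum_QE_{|Q|}(G_Q).$$
The number of dominant edges is $O(E(w))$.

A triple is *attached* to a cell $Q$ of scale $k$ if it contains an edge of $G_Q$ and its middle line has degree at most $4Kk$. By Lemma 5.1.1(a), this includes the light triples of the edges in $G_Q$. By parts (b) and (c) of that lemma, the middle lines of the attached triples lie within $O_A(k)$ of $Q$, and the attached triples involve only $O_A(k)$ lines in all.

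**Lemma 5.2.2.**

(a) *The triples attached to cells can be covered at cost $O_A(E(w))$.*

(b) *We have $E(w)\lesssim_A\Psi(w)$.*

*Proof.* Fix a cell $Q$ of scale $k$, and write $g$ for degree in $G_Q$.

(a) Give weight $(g(u)+g(z))/k$ to every edge $uz$ between lines occurring in attached triples. Add $2k/(g(u)+g(v))$ to the weight of each $uv\in G_Q$. This covers the attached triples. The first weights sum to $O_A(|G_Q|)$, and the second cost $O(E_k(G_Q))$.

(b) Let $uv\in G_Q$, and put $\epsilon=\min\{1,(g(u)+g(v))/k\}$. Let $z$ be a light page, with triple $T$. Then $\omega(T)\ge1/(2Kk)$ and $\lambda(T)\le\lambda(uz)+\lambda(vz)$. Considering separately the cases $\lambda(T)\le\epsilon^{1/2}$ and $\lambda(T)>\epsilon^{1/2}$, we get
$$\log(2+1/\epsilon)\lesssim\log\frac2{\lambda(T)}+\big(\lambda(uz)+\lambda(vz)\big)\epsilon^{-2/3}.$$
Average over the at least $k/8$ light pages, and sum over all dominant edges. The first terms contribute $O_A(\Psi(w))$.

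Suppose that $z$ is a light page of exactly $m\geq 1$ edges $uv\in G_Q$. Then $m\le g(u)$ and $m\le t(uz)\le2Kk$. The resulting coefficient of $\lambda(uz)$ is
$$O\big((m/k)\max\{1,(k/m)^{2/3}\}\big)\lesssim_A(t(uz)/k)^{1/3}.$$
By Lemma 5.1.1(b), a given edge $uz$ occurs in this way for $O_A(1)$ cells of each scale $k\ge t(uz)/(2K)$. Its total coefficient is therefore $O_A(1)$. Finally, $\sum_e\lambda(e)=3\sum_T\omega(T)\lesssim\Psi(w)$. ∎

### 5.3 The remaining triples

Call a triple $i\prec j\prec l$ *$R$-crowded* if $t(il)\ge R\,d(j)$. In that case, call its long edge *$R$-stretched*.

**Lemma 5.3.1.** *Let $R\ge100$. There are $O(\tau(w)/R)$ nondominant $R$-stretched edges. The $R$-crowded triples whose long edge is nondominant can be covered at cost $O(\tau(w)R^{-1}\log R)$. The implied constants do not depend on $A$ or $R$.*

*Proof.* Let $e=uv$ be nondominant and $R$-stretched, of scale $k$. Use gaps with $\delta=2k/R$. The lines $u$ and $v$ are not narrow, but they have a narrow page, so they are not free.

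More than $7k/8$ pages $z$ have $t(uz)>3t(e)$ or $t(vz)>3t(e)$. By Lemma 5.1.2(b), after interchanging $u$ and $v$ if necessary, some gap $Y$ contains at least $k/8$ pages $z$ with $t(uz)>3k$. Assign to $e$ the *record* $(u,k,Y)$.

Both $u$ and $v$ lie in the border of $Y$. So at most $4\delta$ edges have a given record. Let $j$ be a narrow page of one of them, say to the left of $Y$, and let $j^*$ be the greatest narrow line to the left of $Y$. Either $j^*$ equals or crosses $j$, or it lies between $j$ and a page in $Y$ and is itself a page. Thus $|j-j^*|\le3k$, by Lemma 5.1.1(b). The edges with this record therefore have $O(k)$ narrow pages in all.

Give weight $R$ to these edges, and weight $1/R$ to the edges joining $u$ to their narrow pages. This covers their $R$-crowded triples at cost $O(kR^{-1}\log R)$. Both assertions will follow if we show that the sum of $k$ over all records is $O(\tau(w))$.

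Let $F$ be a set of $\tau(w)$ edges meeting every triple. Call a record $(u,k,Y)$ of the *first kind* if $F$ has at least $k/16$ edges from $u$ to $Y$.

Fix $u$, and consider its records of the first kind. Call one minimal if there is no other with larger scale and with gap contained in its own. The minimal records have disjoint gaps, so their scales sum to at most $16\deg_Fu$. Every record lies above a minimal one, and above a minimal record there is at most one record of each smaller scale. So the scales of all these records sum to at most $32\deg_Fu$.

Now let $(u,k,Y)$ be any other record. At least $k/16$ lines $z\in Y$ have $t(uz)>3k$ and $uz\notin F$. Each such $uz$ has at least $3k-4\delta\ge2k$ pages $y\in Y$, and fewer than $k/16$ of these have $uy\in F$. Hence $\deg_Fz\ge k$. Given $z$ and $k$, the gap $Y$ is determined, and there are at most $4\delta\le k$ choices for $u$. So $z$ occurs for at most $2\deg_Fz$ records. The scales of these records therefore sum to at most $32\sum_z\deg_Fz$. ∎

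**Theorem 5.3.2.** *If the absolute constant $A$ is large enough, then $\kappa(w)\lesssim E(w)$.*

*Proof.* We first apply the covers in Lemma 5.2.2(a) and in Lemma 5.3.1, with $R=A$. These cover all attached triples and all $A$-crowded triples.

Let $T$, given by $i\prec j\prec l$, be a triple of neither type. Put $d=d(j)$, and let $k$ be the power of 2 with $k\le d<2k$. Thus $t(il)<Ad$. We assume that at least $d/2$ lines $z$ satisfy $z\succ j$, the other case being symmetric. Then $d/2\le t(ij)\le d$.

Since $T$ is not attached to a cell, $ij$ is nondominant. As $t(jz)\le d$ for every $z$, at least $3d/8$ lines $z\succ j$ have $t(iz)>Kd/2$. For each of them, $iz$ is $(K/2)$-stretched. Call such a line $z$ *deep* if $iz$ has pages
$$j'<j-8Ak\qquad\text{and}\qquad j''>j+8Ak,$$
both of degree less than $2k$.

Suppose that $z$ is deep. By Lemma 5.1.1(b), neither $j'$ nor $j''$ is an endpoint or page of $il$, and neither crosses $j$. Both cross $i$, so both are parallel to $l$. As $l$ crosses $j$, we get $j'\lhd l\lhd j''$. It follows that $z$ crosses $l$. It also follows that each line crossing $l$ crosses $j'$, $j''$ or $i$, so
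$$d(l)\le t(il)+4k\le(A+4)d.$$
If $d/8$ or more lines were deep, then we would have $d/8\le t(jl)\le d$. Since $K\ge8(A+4)$, the deep lines would be light pages of $jl$. Then $jl$ would be dominant and $T$ would be attached, a contradiction.

So at least $d/4$ of our lines $z$ are not deep. Apply Lemma 5.1.2(b) with $P=\{j\}$ and $\delta=k/100$. We obtain at least $k/8$ lines $z$ with the following properties.

1. The edge $iz$ is $(K/2)$-stretched.
2. The least degree of a line crossing $z$ lies between $k/100$ and $2k$.
3. The line $j$ is within $8Ak$ of the least or the greatest page of $iz$ of degree less than $2k$.

Let $Q$ be the dyadic interval of length $k$ containing $j$, and assign to $T$ the record $(i,Q)$. For each record, give weight 1 to every edge $iy$ such that $y$ equals or crosses a line of $Q$ of degree less than $2k$. This covers all triples with that record. By Lemma 5.1.1(c), it costs $O(k)$.

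Choose one triple for each record, and divide this cost among its $k/8$ or more edges $iz$. By (2), a given edge is charged at boundedly many scales. By (3), it is charged by $O(A)$ records at each scale. So, by (1) and Lemma 5.3.1, the total cost is $O\big(A\,(E(w)+\tau(w)/K)\big)$.

Altogether,
$$\kappa(w)\le O_A(E(w))+O\Big(\frac{\log A}{A}\Big)\tau(w).$$
By Proposition 2.2.5, the last term is at most $\kappa(w)/2$ when $A$ is large enough. ∎

We fix such an $A$, so that all constants are absolute from now on.

## 6. Type A: a lower bound

A book with spine $uv$ and pages $z_1,\dots,z_m$ is *open* in an arrangement if:

- the crossings $uv,uz_1,\dots,uz_m$ are consecutive along $u$, in this order or its reverse;
- the same holds with $u$ and $v$ interchanged;
- the crossings $uz_i$ and $vz_i$ are consecutive along each $z_i$.

The book then forms a *ladder*, and long braid moves slide the spine into any of $m+1$ places in it. Disjoint open books slide independently. Hence a family of disjoint open books of total value $V$ gives $e^V$ distinct classes.

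### 6.1 Redrawing a band

Draw wiring diagrams with the wires at abscissae $1,\dots,n$. A crossing corresponding to $s_a$ has *position* $a$. Its *left set* is the set of $a-1$ lines passing to its left, and depends only on the class. We need three observations.

(P1) Line $j$ stays within $d(j)$ of abscissa $j$, since each crossing moves it by one.

(P2) Three pairwise crossing lines $u,v,z$ bound a triangle, whose side on $u$ is crossed by at most $t(uv)+t(uz)$ lines.

(P3) For any line $j$, the left set of a crossing in position $a$ differs from $\{1,\dots,j\}$ in at most $|a-j|+2d(j)+1$ elements.

For (P2), a line entering the triangle must leave through another side. For (P3), the left set either contains every line $y\lhd j$ or contains no line $y$ with $j\lhd y$, and its size is $a-1$.

For each cell $Q$ of scale $k$, choose $j_Q=p(e)$ for some $e\in G_Q$. Thus $d(j_Q)\lesssim k$. By (P1) and (P2), there is an integer constant $D$ such that, in every wiring diagram, the line $j_Q$ and the triangles of all light triples of edges in $G_Q$ lie within $Dk$ of abscissa $j_Q$. The *band* of $Q$ is the vertical strip within $(D+3)k+\frac14$ of $j_Q$. A book *meets* the band if one of its crossings lies in it.

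The lines cut the band in arcs, which we call *chords*. To *redraw* the band is to replace its chords by another arrangement of chords with the same endpoints. The same pairs of chords cross afterwards, so we obtain another arrangement for $w$. Crossings outside the band keep their left sets. An open book that does not meet the band stays open.

**Lemma 6.1.1.** *Every permutation has a wiring diagram divided into rounds, each consisting of simultaneous crossings of disjoint adjacent pairs, in which each edge $uv$ occurs in a round numbered at most $64(d(u)+d(v))$.*

*Proof.* Odd-even transposition sort orders $b$ items in $b$ rounds, exchanging only adjacent items that are out of order [11, §5.3.4]. For $s=1,2,4,\dots$ in turn, use it to sort consecutive blocks of $8s$ positions, and then the blocks shifted by $4s$.

Suppose that $d(u)+d(v)\le s$. By Lemma 5.1.1(b) and (P1), the lines $u$ and $v$ stay in a fixed interval of length at most $2s$. This interval lies in one of the blocks at stage $s$. So they cross within the first $32s$ rounds. Take the least such $s$. ∎

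**Proposition 6.1.2.** *Let $Q$ be a cell of scale $k$, and let a wiring diagram for $w$ be given. There is a random redrawing of the band of $Q$ that creates a family of disjoint open books, with nonrandom spines and sizes, of total value $\gtrsim E_k(G_Q)$. Their crossings have positions within $O(k)$ of $j_Q$.*

*Moreover, let $Q'$ be a cell of scale $k'\le k$, put $\rho=k/k'$, and let $b,b'$ be books in the family. Each of the following events has probability $O(\rho^{-9/10})$:*

(i) *$b$ meets the band of $Q'$;*

(ii) *the line $j_{Q'}$ meets or separates the ladders of $b$ and $b'$.*

*Proof.* **Choosing the pages.** Call a chord *relevant* if it contains a side of the triangle of a light triple of an edge in $G_Q$. Such chords belong to $O(k)$ lines. If $y$ is one of these lines, then $y\preceq j$ or $y\succeq j$ for some $j$ of degree $O(k)$. By transitivity, $y$ makes only $O(k)$ moves in one of the two horizontal directions. Between two relevant chords, it makes at least $k$ moves in each direction. So there are $O(k)$ relevant chords.

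Divide the boundary of the band into $O(1)$ arcs, each containing at most $\max(1,k/100)$ endpoints of relevant chords. Let $uv\in G_Q$, and consider the two chords through its crossing. At least $k/8-4k/100$ of its light pages have chords with no endpoint in an arc containing an endpoint of these two. Hence some two arcs, separated by both of these chords, are joined by $\gtrsim k$ of its light pages. Assign $uv$ to this pair of arcs. For some pair $\sigma,\sigma'$, the set $H$ of assigned edges satisfies $E_k(H)\gtrsim E_k(G_Q)$.

Let $Z$ be the set of all chords joining $\sigma$ to $\sigma'$, and let $P'$ be the set of all chords separating these arcs. Let $P\subseteq P'$ consist of the chords through the crossings in $H$, and put $\mu=|P|$. Then $\mu\lesssim k$ and $k\lesssim|Z|<2k$. Each chord of $Z$ crosses each chord of $P'$, so the chords in $Z\cup P'$ belong to distinct lines.

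We can redraw the band so that a square contains all crossings within $Z\cup P'$ and meets no other chord. To see this, put $\sigma$, $\sigma'$ and the two complementary arcs in tiny clusters at the four compass points of a circle, and use straight chords. The other chords join equal or neighbouring clusters.

Inside the square, we draw $P'$ as a wiring diagram running from west to east. We draw $Z$ as vertical segments, except near the north side, where their mutual crossings take place. The vertical segments have a fixed order $z_1,z_2,\dots$, but may otherwise be placed at any times in the diagram of $P'$.

**Forming the books.** Let $H'\supseteq H$ be the graph of all crossings within $P$. Writing $g,g'$ for degrees in $H,H'$, we have
$$E_k(H)\le E_k(H')+\sum_{u\in P} g(u)\log\frac{g'(u)}{g(u)}\le E_k(H')+2|H'|\lesssim E_k(H').$$
Apply Lemma 6.1.1 to $P$. There are at most $128\mu$ rounds. If $r(e)$ is the round of $e$, then
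$$\sum_{e\in H'}\log(2+k/r(e))\gtrsim E_k(H')\gtrsim E_k(G_Q).$$
These rounds can be realized in a diagram of $P'$. Before each round, in the stretch between each pair due to cross, exchange adjacent chords that are out of order until that pair is adjacent.

Allot $m_r=\lceil c(k/r)^{1/10}\rceil$ pages to round $r$, where the constant $c>0$ is small enough that $m_r\le\lceil|Z|/2\rceil$. Then $\log(1+m_r)\gtrsim\log(2+k/r)$ and
$$\sum_rm_r\lesssim k^{1/10}\mu^{9/10}\lesssim k.$$
So the rounds can be divided into $O(1)$ groups, each using at most $\lceil|Z|/2\rceil$ pages. Keep the group maximizing $\sum_e\log(1+m_{r(e)})$, and let $m$ be its number of pages.

Choose $s$ uniformly from $\{0,\dots,|Z|-m\}$, a set of size $\gtrsim k$. Place $z_1,\dots,z_s$ before the diagram of $P'$. Place the *run* $z_{s+1},\dots,z_{s+m}$ so that $m_r$ pages immediately follow each retained round $r$. Place the other pages at the end. Each crossing in a retained round is now the spine of an open book. These books are disjoint and have the required value.

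Each $u\in P$ belongs to an edge of $H$ with a light page $z\in Z$. Every chord of $P'$ crossing $u$ is a page of $uz$. So $u$ has $O(k)$ crossings in the square. One of them, $uz$, is within $Dk$ of $j_Q$. This proves the assertion about positions.

**The probabilities.** Put $j=j_{Q'}$, and note that $m_r/k\lesssim k^{-9/10}\le\rho^{-9/10}$.

Suppose that $b$, with $m_r$ pages, meets the band of $Q'$. By (P3), the left set of its spine differs from $\{1,\dots,j\}$ in $O(k'+m_r)$ elements. Changing $s$ by $h$ moves the spine across $h$ distinct lines. So only $O(k'+m_r)$ values of $s$ are possible, which proves (i).

For (ii), let $z,z'$ be the first pages of $b,b'$. The probability that $j$ is a page of either book, or crosses $z$ or $z'$, is $O(\rho^{-9/10})$. If this does not happen, then $j$ misses both ladders, and separates them only if it lies between $z$ and $z'$.

In that case, $j$ crosses the line of every chord in $P$. Hence $\mu\le d(j)\lesssim k'$, and so $m/k\lesssim\rho^{-9/10}$. A chord in $P$ meets $z_1,z_2,\dots$ in order, and its line crosses $j$ only once. Thus, among the members of $Z$ parallel to $j$, those on one side of $j$ precede those on the other. The run must contain the last member on the first side. This has probability $O(m/k)$, which proves (ii). ∎

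### 6.2 Combining the scales

**Theorem 6.2.1.** *Some arrangement for $w$ contains disjoint open books of total value $\gtrsim E(w)$.*

*Proof.* Let $q$ be a large constant. Select the cells for which $\log_2k$ lies in one residue class modulo $q$, and for which the index of the dyadic interval lies in one residue class modulo a suitable constant. We can arrange that selected cells of the same scale have disjoint bands, and that the selected cells account for $\gtrsim E(w)/q$ of the sum $E(w)$. The constants in the estimates below do not depend on $q$.

Start with any arrangement, and process the selected scales in decreasing order. At each scale, draw the current arrangement as a wiring diagram. Apply Proposition 6.1.2, independently, to each selected cell of that scale that has not been vetoed. Discard all earlier books meeting a redrawn band.

Vetoes are defined as follows. The family created for a cell of scale $k$ *vetoes* a selected cell $Q'$ of scale $k/\rho<k$ if the books meeting the band of $Q'$ carry more than a fraction $\rho^{-1/2}$ of its value. The crossings of a book keep their positions until it is discarded, so this is determined when the family is created.

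By Proposition 6.1.2(i) and Markov's inequality, such a veto has conditional probability $O(\rho^{-2/5})$. Only $O(1)$ cells of each larger scale are close enough to veto $Q'$. Summing over $\rho=2^q,2^{2q},\dots$, we see that $Q'$ is vetoed with probability at most $1/2$, provided that $q$ is large.

Next, we bound the value that a family of scale $k$ loses at scale $k/\rho$. Only $O(\rho)$ selected bands of that scale are within its reach. Fix a book $b_0$ of the family. For any book $b$ of the family, Proposition 6.1.2(ii) shows that the expected number of these bands whose line $j_{Q'}$ meets or separates the ladders of $b$ and $b_0$ is $O(\rho^{1/10})$.

If $b$ meets a band, then every band strictly between that band and the spine of $b_0$ is counted in this number. So, except with probability $O(\rho^{-1/5})$, the book $b$ meets only bands having at most $\rho^{3/10}$ bands between them and the spine of $b_0$. There are $O(\rho^{3/10})$ such bands, and they do not depend on $b$. Each one that is not vetoed removes at most a fraction $\rho^{-1/2}$ of the value. The expected fraction lost at this scale is therefore $O(\rho^{-1/5})$. For large $q$, the total over all scales is at most $1/2$.

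Thus each selected cell contributes $\gtrsim E_k(G_Q)$ to the expected surviving value. The surviving books are open and disjoint, so some outcome has the required property. ∎

### 6.3 The main theorem

**Theorem 6.3.1.** *Uniformly over all $n$ and all $w\in\mathcal S_n$,*
$$\log|\mathcal C(w)|\ \asymp\ \Psi(w)\ \asymp\ B(w)\ \asymp\ \kappa(w).$$

*Proof.* Theorem 6.2.1 gives $E(w)\lesssim\log|\mathcal C(w)|$ and $E(w)\lesssim B(w)$. Lemma 5.2.2(b) gives $E(w)\lesssim\Psi(w)$. Each of these three quantities is $O(\kappa(w))$, by Theorem 4.2.3 and Proposition 2.2.5. Finally, $\kappa(w)\lesssim E(w)$ by Theorem 5.3.2. ∎

In particular, $\log|\mathcal C(w)|$ is determined up to a constant factor by the unlabelled inversion graph of $w$. It can be estimated to this accuracy in polynomial time.

The commutation graph of a freely braided element is a cube. The next result is a counterpart of this fact for all permutations.

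**Corollary 6.3.2.** *There is an absolute constant $c>0$ such that the commutation graph of every permutation $w$ contains a Cartesian product of paths with at least $|\mathcal C(w)|^c$ vertices.*

*Proof.* Slide the spines of the books in Theorem 6.2.1, and use $E(w)\asymp\log|\mathcal C(w)|$. ∎

We also obtain a quantitative form, in type $A$, of the criterion of Fan and Stembridge.

**Corollary 6.3.3.** *If $w\in\mathcal S_n$ is not fully commutative, then*
$$\nu(w)\ \lesssim\ \log|\mathcal C(w)|\ \lesssim\ \nu(w)\log\frac{4\ell(w)}{\nu(w)} .$$
*Hence, for a sequence of permutations, $\log|\mathcal C(w)|/\ell(w)$ tends to zero if and only if $\nu(w)/\ell(w)$ does.*

*Proof.* We have $B(w)\ge\nu(w)\log2$. Apply Theorems 6.3.1 and 3.1.1. ∎

Both inequalities are sharp up to constants, as is seen from freely braided permutations and from Example 2.2.2 with $a=b$.

**Remark 6.3.4.** The statistics $\Psi$, $B$ and $\kappa$ are defined for every simply laced Coxeter group, but §§4–6 use the geometry of type $A$. We do not know whether Theorem 6.3.1 holds in the other types.

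## References

1. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
2. F. Cortés Kühnast, J. Dallant, S. Felsner and M. Scheucher, An improved lower bound on the number of pseudoline arrangements, arXiv:2402.13107.
3. J. Dallant, Improved bound on the number of pseudoline arrangements via the zone theorem, arXiv:2502.20909.
4. S. Elnitsky, Rhombic tilings of polygons and classes of reduced words in Coxeter groups, *J. Combin. Theory Ser. A* 77 (1997), 193–221.
5. C. K. Fan and J. R. Stembridge, Nilpotent orbits and commutative elements, *J. Algebra* 196 (1997), 490–498.
6. S. Felsner, *Geometric Graphs and Arrangements*, Vieweg, 2004.
7. S. Felsner and P. Valtr, Coding and counting arrangements of pseudolines, *Discrete Comput. Geom.* 46 (2011), 405–416.
8. R. M. Green and J. Losonczy, Freely braided elements in Coxeter groups, *Ann. Comb.* 6 (2002), 337–348.
9. R. M. Green and J. Losonczy, Freely braided elements in Coxeter groups, II, *Adv. in Appl. Math.* 33 (2004), 26–39.
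10. D. E. Knuth, *Axioms and Hulls*, Lecture Notes in Computer Science 606, Springer, 1992.
11. D. E. Knuth, *The Art of Computer Programming*, Vol. 3, 2nd ed., Addison-Wesley, 1998.
12. J. Kynčl, Improved enumeration of simple topological graphs, arXiv:1212.2950.
13. D. Meng, Reduced decompositions and commutation classes, arXiv:1009.0886.
14. J. Radhakrishnan, An entropy proof of Bregman's theorem, *J. Combin. Theory Ser. A* 77 (1997), 161–164.
15. B. E. Tenner, Reduced decompositions and permutation patterns, *J. Algebraic Combin.* 24 (2006), 263–284.
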